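\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}_d}
\newcommand{\XF}{X_{\mathrm{F}}}
\newcommand{\alg}{\mathrm{M}_D(\mathbb{C})\otimes\mathbb{C}[\mathbf{F}_d]}

\begin{document}

\title{Strong convergence by a finite-rank commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the quantitative strong convergence
theorem of Chen, Garza-Vargas, Tropp, and van Handel for random permutation
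matrices and for all stable representations of the symmetric group. The new
ingredient is a bound on the contribution of proper powers in the free group,
obtained from the rank of a single commutator. It holds in the uniform norm on
the limiting spectrum, which allows the whole argument to be carried out with
polynomial test functions. Linearization, the Haagerup inequality, and
Schwartz distributions are no longer needed, and Lagrange's formula takes the
place of the Markov inequalities. The resulting tail bound is slightly
stronger than the original one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Pi^N$ be a sequence of random unitary representations of the free group
$\F$, and let $\lambda$ be its regular representation. One says that $\Pi^N$
\emph{converges strongly} to $\lambda$ if
$$
	\|\Pi^N(P)\|\longrightarrow\|\lambda(P)\|\quad\text{in probability}
$$
for every element $P$ of the group algebra, with scalar or matrix
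coefficients. Bordenave and Collins \cite{BC19} proved this when the
generators are sent to independent uniform permutation matrices, restricted to
the vectors whose coordinates sum to zero. Their theorem contains Friedman's
theorem \cite{Fri08} on the second eigenvalue of random regular graphs.

Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTV} found a different proof,
now called the polynomial method. It gives an explicit tail bound and applies
to every stable representation of the symmetric group. They expand expected
traces in powers of $\frac1N$, extend the coefficients of the expansion to
Schwartz distributions, and locate the supports of these distributions from
the growth of their moments. The last step requires a careful analysis of the
words that reduce to proper powers.

We prove their theorem, Theorem~\ref{thm:main} below, by a shorter route. The
starting point is that $X=\lambda(P)$ commutes, up to an operator of finite
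rank, with the diagonal operator $Q$ that records the last letter of a word.
For a polynomial $h$ of degree $n$, the commutator $[Q,h(X)]$ therefore has
rank $O(n)$. Every coefficient of $h(P)$ at a proper power can be read off
from an entry of this commutator, and we deduce that the sum of these
coefficients is $O(n^3)\|h(X)\|$. With this estimate there is no need to
extend the coefficients of the expansion beyond polynomials.

Everything is proved from scratch, including the combinatorics of random
permutations. We assume only linear algebra, the spectral theorem, Lagrange
interpolation, and elementary Fourier series.

\subsection*{Organization of this paper}

Section~\ref{sec:outline} describes the argument and its sources, and
section~\ref{sec:main} states the theorem. The proof consists of two lemmas on
polynomials (section~\ref{sec:basic}), a count of fixed points
(section~\ref{sec:words}), an inequality for expected traces
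(section~\ref{sec:master}), and the commutator estimate
(section~\ref{sec:powers}). They are combined in section~\ref{sec:proof}. The
easy lower bound on the norm is in Appendix~\ref{sec:lower}.

\subsection*{Notation}

Throughout, $d\ge2$ and $\F$ has free generators $g_1,\ldots,g_d$ and identity
$e$. The $2d$ elements $g_j^{\pm1}$ are called \emph{letters}, and $|w|$ is
the length of the reduced word $w$. A \emph{proper power} is an element $v^k$
with $v\ne e$ and $k\ge2$. We write $\mathcal{P}_n$ for the real polynomials
of degree at most $n$, and $\|h\|_{I}:=\sup_{x\in I}|h(x)|$. The trace $\tr$
is never normalized, and $(N)_k:=N(N-1)\cdots(N-k+1)$.

\section{Outline}
\label{sec:outline}

\subsection{Two inequalities}

Let $P$ be self-adjoint, put $X^N=\Pi^N(P)$ and $\XF=\lambda(P)$, and suppose
that $\|X^N\|\le K$ for all $N$. We approximate $\EE\tr h(X^N)$ by a linear
functional $\nu(h)$, obtained by replacing the expected trace of each word
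$w\ne e$ by its limit as $N\to\infty$. For an exponent $m$ that depends only
on the model, and all $h\in\mathcal{P}_n$, we prove
\begin{align}
\label{eq:A}
	|\EE\tr h(X^N)-\nu(h)| &\le B\,n^m\,\|h\|_{[-K,K]},\\
\label{eq:B}
	|\nu(h)| &\le B'\,n^{m+3}\,\|h(\XF)\|.
\end{align}
Here $B$ is explicit and of order $\frac1N$, while $B'$ is merely finite.
Inequality \eqref{eq:A} holds because expected traces are rational functions
of $\frac1N$. Inequality \eqref{eq:B} holds because the limiting expected
trace of $w\ne e$ vanishes unless $w$ is a proper power, and the commutator
controls the proper powers.

Now take for $h$ the partial sums of the Chebyshev series of a cutoff function
that vanishes on $[-\|\XF\|,\|\XF\|]$. By \eqref{eq:B}, $\nu(h)$ tends to zero
along these partial sums, so $B'$ drops out. Applying \eqref{eq:A} term by
term then shows that the expected number of eigenvalues of modulus at least
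$\|\XF\|+\varepsilon$ is $O(B(K/\varepsilon)^m)$.

\subsection{Related work}

The overall strategy is that of \cite{CGTV}. In particular, the idea of
deducing \eqref{eq:A} from rationality and summing it over a Chebyshev series
is theirs. The shortest earlier proof known to us combines that paper with the
positivization argument of Magee and de la Salle \cite{MdlS}; see van Handel's
survey \cite{vH}. Our proof differs from these in three places.

\smallskip
\emph{Proper powers.} The earlier proofs bound the moments $\nu(x^p)$ by
cutting a walk that ends at a proper power into five pieces, following
Friedman \cite[Lemma~2.4]{Fri03}. This overcounts, which is a problem when $P$
has coefficients of both signs. The remedy in \cite{CGTV} is Pisier's
linearization \cite{Pis18} together with a first-passage decomposition. In
\cite{MdlS} it is a reduction to positive coefficients by the Haagerup
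inequality. Lemma~\ref{lem:powers} replaces all of this, and cuts each word
only once. Finite-rank commutators for the free group are classical in
$K$-theory and in the theory of rational series \cite{PV82,Con94,DR97}, but we
have not seen them used for this purpose.

\smallskip
\emph{Test functions.} To pass from moments to a cutoff function, the earlier
proofs extend $\nu$ to a distribution and invoke a theorem on its support.
With \eqref{eq:B} this step disappears. Our cutoff is the usual iterated
convolution, versions of which appear in \cite{CGTV,MdlS}.

\smallskip
\emph{Extrapolation.} In place of the Markov inequalities for higher
derivatives and for rational functions, we iterate one first-order estimate,
Lemma~\ref{lem:extra}. Its proof, by Lagrange interpolation at values of $N$
near $n^3/j^2$, adapts an argument of Zhandry \cite{Zha12} from quantum query
complexity. The exponent $6$ that it yields for permutation matrices was
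already obtained, with a logarithmic factor, by Chen, Garza-Vargas, and van
Handel \cite{CGV} from a theorem of Rakhmanov.

\smallskip
Finally, Lemma~\ref{lem:words} and its method of proof are due to Nica
\cite{Nic94} and Linial and Puder \cite{LP10}; see also Hanany and Puder
\cite{HP23}. We prove only the small part of their results that we need.

\section{Main results}
\label{sec:main}

\subsection{Preliminaries}

For $\sigma$ in the symmetric group $\mathbf{S}_N$, let $\xi_k(\sigma)$ be the
number of fixed points of $\sigma^k$. Following \cite{CGTV}, we call a
sequence of finite-dimensional unitary representations $\pi_N$ of
$\mathbf{S}_N$, $N\ge N_0$, \emph{stable} if one polynomial $\varphi$ gives
all their characters:
$$
	\tr\pi_N(\sigma)=\varphi(\xi_1(\sigma),\ldots,\xi_r(\sigma)).
$$
We fix such a sequence and assume that no $\pi_N$ contains the trivial
representation. The dimension $D_N=\varphi(N,\ldots,N)$ is a polynomial in
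$N$, whose degree we call $\alpha$. From now on, $C$ denotes a constant that
depends only on $\varphi$ and $N_0$, and that may change from line to line.

The basic example is the standard representation, by permutation matrices on
the vectors with sum zero. It has $\varphi=x_1-1$ and $\alpha=N_0=1$, so that
in this case $C$ is universal.

Let $\boldsymbol{\sigma}=(\sigma_1,\ldots,\sigma_d)$ be independent uniform
elements of $\mathbf{S}_N$. For $w\in\F$, let $w(\boldsymbol{\sigma})$ be the
permutation obtained by substituting $\sigma_j$ for $g_j$, and put
$\Pi^N(w):=\pi_N(w(\boldsymbol{\sigma}))$. The regular representation acts on
$l^2(\F)$ by $\lambda(w)\delta_x=\delta_{wx}$.

A noncommutative polynomial is a finite sum $a=\sum_w a_w\otimes w$ in $\alg$.
Its degree is the largest $|w|$ with $a_w\ne0$, and it is self-adjoint if
$a_{w^{-1}}=a_w^*$ for all $w$. We put
$$
	\Pi^N(a):=\sum_w a_w\otimes\Pi^N(w),\qquad
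	\lambda(a):=\sum_w a_w\otimes\lambda(w),\qquad
	\|a\|_\Pi:=\sup_{N\ge N_0}\max_{\boldsymbol{\sigma}}\|\Pi^N(a)\|.
$$
Note that $\|a\|_\Pi$ is at most the full $C^*$-norm of $a$, which is the
supremum of the norms of $a$ in all unitary representations.

\subsection{Strong convergence}

\begin{thm}
\label{thm:main}
Let $P\in\alg$ be self-adjoint and of degree at most $q_0$, where $q_0\ge1$,
and let $K\ge\|P\|_\Pi$. Then for all $N\ge N_0$ and $\varepsilon>0$,
$$
	\PP\big[\|\Pi^N(P)\|\ge\|\lambda(P)\|+\varepsilon\big]
	\le\frac{CD}{N}\bigg(\frac{Kq_0\log d}{\varepsilon}\bigg)^{3(\alpha+1)}.
$$
In particular, for random permutation matrices the bound holds with exponent
$6$ and a universal constant.
\end{thm}

Theorems 3.9 and 3.14 of \cite{CGTV} state this bound with $K$ equal to the
full $C^*$-norm, for $\varepsilon<K-\|\lambda(P)\|$, with exponent
$4(\alpha+1)$ and with an extra factor $\log(\mathrm{e}K/\varepsilon)$. As
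$K/\varepsilon>1$ in that range, both follow from Theorem~\ref{thm:main}. So
does the effective Friedman theorem \cite[Theorem~3.4]{CGTV}: take
$P=\sum_j(g_j+g_j^{-1})$ and $K=2d$, and recall Kesten's formula
$\|\lambda(P)\|=2\sqrt{2d-1}$. We do not treat the separate result of
\cite{CGTV} on the staircase pattern of large deviations for regular graphs.

\section{Basic tools}
\label{sec:basic}

\subsection{Extrapolation}

\begin{defn}
Let $n\ge N_0$ be an integer. A complex sequence $u=(u_N)_{N\ge N_0}$ is
\emph{$n$-rational} if
$$
	u_N=f(\tfrac1N)/G(\tfrac1N)\quad\text{for all }N\ge n,
$$
where $f$ is a polynomial of degree at most $n$ and $G(x)$ is a product of at
most $n$ factors $1-ix$ with integers $0<i<n$. For such a sequence we put
$$
	u_\infty:=\lim_{N\to\infty}u_N=f(0),\qquad
	(\Delta u)_N:=N(u_N-u_\infty),\qquad
	\|u\|:=\sup_{N\ge N_0}|u_N|.
$$
\end{defn}

Thus $\Delta$ removes the constant term from an expansion in powers of
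$\frac1N$ and moves the other terms up by one order.

\begin{lem}[Extrapolation]
\label{lem:extra}
If $u$ is $n$-rational, then so is $\Delta u$, and
$\|\Delta u\|\le32n^3\|u\|$.
\end{lem}

\begin{proof}
The polynomial $p(x):=(f(x)-u_\infty G(x))/x$ has degree less than $n$, and
$(\Delta u)_N=p(\frac1N)/G(\frac1N)$ for $N\ge n$. Hence $\Delta u$ is
$n$-rational.

Assume that $\|u\|=1$. Then $|(\Delta u)_N|\le2N$ for every $N$, so we need
only consider $N\ge2n^3$. For such $N$ we have
$G(\frac1N)\ge1-\frac{n^2}{N}\ge\frac12$, and it suffices to show that
$|p(\frac1N)|\le16n^3$.

Define integers $M_1>\cdots>M_n$ by $M_n=n$ and
$M_j=\lceil(j+1)^2M_{j+1}/j^2\rceil$. Then
$0\le j^2M_j-(j+1)^2M_{j+1}\le j^2$, so $j^2M_j$ is nonincreasing in $j$ and
is at most $2n^3$. Monotonicity gives $|1-M_j/M_i|\ge|1-i^2/j^2|$ for all
$i,j$. The upper bound, together with $0<G(\frac1{M_i})\le1$, gives
$|p(\frac1{M_i})|\le2M_i\le4n^3/i^2$. By Lagrange's formula,
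$$
	p(\tfrac1N)=\sum_{i=1}^n p(\tfrac1{M_i})
	\prod_{j\ne i}\frac{1-M_j/N}{1-M_j/M_i}.
$$
The numerators lie in $[0,1]$, so the $i$th product has modulus at most
$$
	\prod_{j\ne i}\frac{j^2}{|j-i|\,(j+i)}
	=\frac{2\,(n!)^2}{(n-i)!\,(n+i)!}\le2.
$$
Therefore $|p(\frac1N)|\le8n^3\sum_i i^{-2}\le16n^3$.
\end{proof}

\subsection{Test polynomials}

The next lemma turns \eqref{eq:A} and \eqref{eq:B} into a tail bound.

\begin{lem}[Comparison]
\label{lem:test}
Let $m\ge1$ be an integer and $0\le\rho<\rho+\varepsilon\le K$. Let $\mu$ be a
finite positive measure on $[-K,K]$, and let $\nu$ be a linear functional on
polynomials. Suppose that for all $n\ge1$ and $h\in\mathcal{P}_n$,
$$
	|\mu(h)-\nu(h)|\le Bn^m\|h\|_{[-K,K]},\qquad
	|\nu(h)|\le B'n^{m+3}\|h\|_{[-\rho,\rho]}.
$$
Then $\mu\{|x|\ge\rho+\varepsilon\}\le C_mB(K/\varepsilon)^m$, where $C_m$
depends only on $m$.
\end{lem}

\begin{proof}
By scaling, we may take $K=1$. Let $k=m+4$ and $\delta=\frac{\varepsilon}{2k}$.
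Let $Z$ be a sum of $k$ independent uniform variables on $[-\delta,\delta]$,
and define
$$
	f(\theta):=\PP\big[|\cos(\theta+Z)|>\rho+\tfrac\varepsilon2\big].
$$
This is an even continuous function with values in $[0,1]$. As
$|Z|<\frac\varepsilon2$ a.s., it equals $0$ when $|\cos\theta|\le\rho$, and
$1$ when $|\cos\theta|\ge\rho+\varepsilon$. It is the indicator of two arcs of
the circle, convolved with the law of $Z$, and
$\EE\cos(jZ)=(\frac{\sin j\delta}{j\delta})^k$. Hence
$f(\theta)=\sum_{j\ge0}c_j\cos j\theta$ with
$$
	|c_0|\le1,\qquad
	|c_j|\le\tfrac2j\min\big(1,(j\delta)^{-k}\big)\quad(j\ge1).
$$

Let $h_n:=\sum_{j=0}^n c_jT_j$, where $T_j(\cos\theta)=\cos j\theta$ are the
Chebyshev polynomials. Then $h_n(\cos\theta)=f(\theta)+O(n^{-k})$ uniformly in
$\theta$ as $n\to\infty$. In particular $\|h_n\|_{[-\rho,\rho]}=O(n^{-m-4})$,
so $\nu(h_n)\to0$ by the second hypothesis. Applying the first hypothesis to
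each $T_j$, we obtain
$$
	\mu\{|x|\ge\rho+\varepsilon\}
	\le\lim_{n\to\infty}\mu(h_n)
	=\lim_{n\to\infty}|\mu(h_n)-\nu(h_n)|
	\le B\Big(1+\sum_{j\ge1}j^m|c_j|\Big).
$$
Splitting the sum at $j=1/\delta$ shows that it is $O(\delta^{-m})$.
\end{proof}

\section{Words in random permutations}
\label{sec:words}

Give the variable $x_k$ weight $k$, and fix an integer $\beta\ge1$ that bounds
the weighted degree of $\varphi$. Note that $\alpha\le\beta$. For an integer
$L\ge1$, define
$$
	G_L(x):=\prod_{j=1}^d\ \prod_{1\le i<L/j}(1-ix).
$$
This product has at most $L(1+\log d)$ factors.

\begin{lem}
\label{lem:words}
Let $\psi$ be a polynomial of weighted degree at most $\beta$, let $w\ne e$,
and let $L\ge\beta|w|$. There is a polynomial $f$ of degree at most
$L(2+\log d)$ with
$$
	\EE\,\psi\big(\xi_1(w(\boldsymbol{\sigma})),\xi_2(w(\boldsymbol{\sigma})),\ldots\big)
	=f(\tfrac1N)/G_L(\tfrac1N)\quad\text{for all }N\ge L.
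$$
The limit as $N\to\infty$ is the same for all $w\ne e$ that are not proper
powers.
\end{lem}

\begin{proof}
By linearity, we may assume that $\psi=x_{k_1}\cdots x_{k_s}$ with $s\ge1$ and
$\sum_ik_i\le\beta$; constants are trivial. After conjugation, we may assume
that $w=t_{\ell-1}\cdots t_1t_0$ is cyclically reduced, where the $t_i$ are
letters. Their indices are read modulo $\ell$.

\smallskip
\emph{Rationality.} Let $V$ be the disjoint union of the cycles
$\mathbb{Z}/k_i\ell\mathbb{Z}$, so that $|V|\le L$. The product
$\prod_i\xi_{k_i}(w(\boldsymbol{\sigma}))$ counts the maps
$z:V\to\{1,\ldots,N\}$ such that
\begin{equation}
\label{eq:orbit}
	z(v+1)=t_v(\boldsymbol{\sigma})\,z(v)\quad\text{for all }v\in V.
\end{equation}
We sort all maps $z$ according to the partition $\Gamma$ of $V$ into their
level sets. Say that the letter $t_v$ \emph{leads} from the block of $v$ to
the block of $v+1$, and that $t_v^{-1}$ leads back. The \emph{exits} of a
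block are the letters that lead from it. If some exit of a block leads to two
different blocks, then \eqref{eq:orbit} is impossible. Otherwise we call
$\Gamma$ \emph{admissible}. In that case \eqref{eq:orbit} prescribes a partial
injection that $\sigma_j$ must extend, whose size $\eta_j$ is the number of
blocks with exit $g_j$, and also the number with exit $g_j^{-1}$. Writing $b$
for the number of blocks, $\eta=\sum_j\eta_j\le L$, and $x=\frac1N$, we find
that the expectation equals
\begin{equation}
\label{eq:sum}
	\sum_{\Gamma\text{ admissible}}\frac{(N)_b}{\prod_j(N)_{\eta_j}}
	=\sum_{\Gamma\text{ admissible}}
	\frac{x^{\eta-b}\prod_{1\le i<b}(1-ix)}{\prod_j\prod_{1\le i<\eta_j}(1-ix)}.
\end{equation}
The block of $v$ has the exits $t_v$ and $t_{v-1}^{-1}$, which differ as $w$
is cyclically reduced. The total number of exits is $2\eta$, so $\eta\ge b$.
Each numerator on the right is therefore a polynomial, of degree $\eta-1<L$.
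Each denominator divides $G_L$, because the $j$th largest of
$\eta_1,\ldots,\eta_d$ is at most $L/j$. This proves the first claim.

\smallskip
\emph{The limit.} At $x=0$, the sum \eqref{eq:sum} counts the admissible
$\Gamma$ with $\eta=b$, that is, those in which every block has exactly two
exits. Suppose that $w$ is not a proper power, and that $v\sim v'$ lie in the
same block of such a $\Gamma$. Then $t_v$ equals $t_{v'-1}^{-1}$ or $t_{v'}$.

In the first case $v+1\sim v'-1$. Comparing the two exits of that block gives
$t_{v+1}=t_{v'-2}^{-1}$, and by induction $t_{v+i}=t_{v'-1-i}^{-1}$ for all
$i\ge0$. Represent $v,v'$ modulo $\ell$ by integers with $v<v'$, and take
$i=\lfloor\frac{v'-v-1}{2}\rfloor$. Then some letter is the inverse of itself
or of its neighbor, which is impossible.

Hence $t_v=t_{v'}$. The same induction now gives $v+i\sim v'+i$ and
$t_{v+i}=t_{v'+i}$ for all $i\ge0$. As $w$ is not a proper power, it follows
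that $v\equiv v'\pmod\ell$.

Thus $\Gamma$ is invariant under $v\mapsto v+1$, and each block lies in one
residue class modulo $\ell$. Conversely, every partition with these two
properties is admissible and has two exits per block. By restriction to the
multiples of $\ell$, such partitions correspond bijectively to the
shift-invariant partitions of the disjoint union of the cycles
$\mathbb{Z}/k_i\mathbb{Z}$. Their number does not depend on $w$.
\end{proof}

\begin{cor}
\label{cor:limit}
For $w\ne e$, there is a number $\varpi(w)$ such that
$\EE\tr\Pi^N(w)=\varpi(w)+O(\frac1N)$ as $N\to\infty$. If $w$ is not a proper
power, then $\varpi(w)=0$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:words} with $\psi=\varphi$. We have $\varpi(g_1)=0$,
because $\EE\,\pi_N(\sigma_1)$ is the projection onto the invariant vectors of
$\pi_N$, which is zero.
\end{proof}

\section{The master inequality}
\label{sec:master}

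Set $m:=3(\alpha+1)$. For $a\in\alg$, define
$$
	\nu_N(a):=D_N\tr a_e+\sum_{w\ne e}\varpi(w)\tr a_w.
$$

\begin{lem}[Master inequality]
\label{lem:master}
If $a$ has degree at most $q$, where $q\ge1$, then
$$
	|\EE\tr\Pi^N(a)-\nu_N(a)|\le\frac{CD}{N}\,(q\log d)^m\,\|a\|_\Pi
	\quad\text{for all }N\ge N_0.
$$
\end{lem}

\begin{proof}
Consider the sequence
$$
	u_N:=N^{-\alpha}\,\EE\tr\Pi^N(a)
	=\frac{D_N}{N^\alpha}\tr a_e
	+\frac1{N^\alpha}\sum_{w\ne e}\EE[\tr\Pi^N(w)]\tr a_w.
$$
As $D_N/N^\alpha$ is a polynomial of degree at most $\alpha$ in $\frac1N$, we
have $\|u\|\le CD\|a\|_\Pi$. Lemma~\ref{lem:words} with $L=\beta q\ge\alpha$
shows that $u$ is $n$-rational, with denominator $G_L$, for
$n=N_0+\lceil L(3+\log d)\rceil\le Cq\log d$.

Now $N^{-\alpha}\nu_N(a)$ is a polynomial of degree at most $\alpha$ in
$\frac1N$, and it differs from $u_N$ by $O(N^{-\alpha-1})$ by
Corollary~\ref{cor:limit}. Applying $\Delta$ a total of $\alpha+1$ times
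therefore removes exactly this polynomial:
$$
	(\Delta^{\alpha+1}u)_N
	=N^{\alpha+1}\big(u_N-N^{-\alpha}\nu_N(a)\big)
	=N\big(\EE\tr\Pi^N(a)-\nu_N(a)\big).
$$
By Lemma~\ref{lem:extra}, the left side has modulus at most
$(32n^3)^{\alpha+1}\|u\|$.
\end{proof}

The case $D=1$, $a=w\ne e$, $N=N_0$ gives a crude bound on $\varpi$, which is
all that we will need to know about its nonzero values:
\begin{equation}
\label{eq:crude}
	|\varpi(w)|\le C(|w|\log d)^m.
\end{equation}

\section{Proper powers}
\label{sec:powers}

We come to the main new estimate. It involves no randomness.

\begin{lem}
\label{lem:powers}
Let $P\in\alg$ have degree at most $q_0$, and put $X=\lambda(P)$. There is a
constant $C_P<\infty$ such that for all $n\ge1$ and $h\in\mathcal{P}_n$, the
coefficients of $a=h(P)$ satisfy
$$
	\sum_{w\text{ proper power}}|\tr a_w|\le C_P\,n^3\,\|h(X)\|.
$$
\end{lem}

\begin{proof}
Number the letters from $1$ to $2d$. Let $\zeta(x)$ be the number of the last
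letter of the reduced word $x$, with $\zeta(e)=0$. Write $\delta_{i,x}$ for
the standard basis of $\mathbb{C}^D\otimes l^2(\F)$, and define
$$
	Q\delta_{i,x}:=\zeta(x)\,\delta_{i,x},\qquad T:=[Q,h(X)].
$$
Then $\|T\|\le4d\|h(X)\|$. As $h(X)=\lambda(a)$, we have
\begin{equation}
\label{eq:entry}
	\langle\delta_{i,x},T\delta_{i,y}\rangle
	=(\zeta(x)-\zeta(y))\,(a_{xy^{-1}})_{ii}.
\end{equation}

\emph{The rank of $T$.} If $|w|\le q_0<|x|$, then $wx$ and $x$ end in the same
letter. So $[Q,X]\delta_{i,x}=0$ whenever $|x|>q_0$, and the range $R$ of
$[Q,X]$ is finite-dimensional. The identity
$$
	[Q,X^p]=\sum_{j=0}^{p-1}X^j[Q,X]X^{p-1-j}
$$
shows that the range of $T$ lies in $R+XR+\cdots+X^{n-1}R$. Thus $T$ has rank
at most $n\dim R$. By the singular value decomposition and the Cauchy--Schwarz
inequality, any two orthonormal families $(\phi_s)$ and $(\phi_s')$ satisfy
\begin{equation}
\label{eq:nuclear}
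	\sum_s|\langle\phi_s,T\phi_s'\rangle|
	\le\operatorname{rank}(T)\,\|T\|\le4dn\dim R\,\|h(X)\|.
\end{equation}

\emph{Cutting a proper power.} For each proper power $w$, choose a way of
writing its reduced word as $\gamma v^k\gamma^{-1}$, with $k\ge2$ and $v\ne e$
cyclically reduced. Call $(|\gamma|,k)$ the \emph{type} of $w$. If $a_w\ne0$
then $|w|\le nq_0$, so at most $(nq_0)^2$ types contribute to the sum. Write
$$
	w=xy^{-1}\quad\text{with}\quad x=\gamma v,\quad y=\gamma v^{-(k-1)}.
$$
These words are reduced as written. They end in different letters, because $v$
is cyclically reduced. Hence \eqref{eq:entry} gives
$$
	|\tr a_w|\le\sum_{i=1}^D|\langle\delta_{i,x},T\delta_{i,y}\rangle|.
$$
Once the type is fixed, either one of $x$ and $y$ determines $\gamma$ and $v$,
and therefore $w$. So as $i$ varies and $w$ runs over one type, the vectors
$\delta_{i,x}$ are orthonormal, and so are the vectors $\delta_{i,y}$.
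Applying \eqref{eq:nuclear} to each type proves the lemma with
$C_P=4dq_0^2\dim R$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Fix $N\ge N_0$, and put $X^N=\Pi^N(P)$, $\XF=\lambda(P)$, and $\rho=\|\XF\|$.
We may assume that $\rho+\varepsilon\le K$, as otherwise the probability is
zero. Let $\mu$ be the expected counting measure of the eigenvalues of $X^N$.
It is supported in $[-K,K]$, and $\mu(h)=\EE\tr h(X^N)$. Put
$\nu(h):=\nu_N(h(P))$.

Let $h\in\mathcal{P}_n$. Then $a=h(P)$ has degree at most $nq_0$, and
$\|a\|_\Pi\le\|h\|_{[-K,K]}$ by the spectral theorem. Lemma~\ref{lem:master}
gives
$$
	|\mu(h)-\nu(h)|\le Bn^m\|h\|_{[-K,K]},\qquad
	B:=\frac{CD}{N}(q_0\log d)^m.
$$
Next, $a_e$ is a diagonal block of $h(\XF)$, so $|\tr a_e|\le D\|h(\XF)\|$. By
Corollary~\ref{cor:limit}, the only other terms of $\nu_N(a)$ come from proper
powers. Thus \eqref{eq:crude} and Lemma~\ref{lem:powers} give
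$$
	|\nu(h)|\le\big(DD_N+C(nq_0\log d)^m\,C_Pn^3\big)\|h(\XF)\|
	\le B'n^{m+3}\|h\|_{[-\rho,\rho]},
$$
where $B'$ does not depend on $n$ or $h$. Lemma~\ref{lem:test} now yields
$$
	\PP\big[\|X^N\|\ge\rho+\varepsilon\big]
	\le\mu\{|x|\ge\rho+\varepsilon\}
	\le\frac{CD}{N}\bigg(\frac{Kq_0\log d}{\varepsilon}\bigg)^{m}.
$$
As $m=3(\alpha+1)$, this is the theorem. \qed

\appendix

\section{Lower bounds}
\label{sec:lower}

For completeness, we recall how the matching lower bound follows from
convergence of traces.

\begin{cor}
If $\alpha\ge1$, then $\|\Pi^N(P)\|\to\|\lambda(P)\|$ in probability for every
$P\in\alg$.
\end{cor}

\begin{proof}
Replacing $P$ by $P^*P$, we may assume that $P$ is self-adjoint. The upper
bound is Theorem~\ref{thm:main}. For $w\ne e$, Lemma~\ref{lem:words} with
$\psi=\varphi\bar\varphi$, and with $2\beta$ in place of $\beta$, shows that
$\EE|\tr\Pi^N(w)|^2$ is bounded in $N$. As $D_N\to\infty$, it follows that
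$D_N^{-1}\tr\Pi^N(w)\to0$ in probability. Therefore, for each fixed $p$,
$$
	\|X^N\|^{2p}\ge\frac{\tr[(X^N)^{2p}]}{DD_N}
	\longrightarrow\frac1D\sum_{i=1}^D
	\langle\delta_{i,e},\XF^{2p}\delta_{i,e}\rangle
	\quad\text{in probability}.
$$
The spectral projections of $\XF$ commute with right translations, so a
nonzero one cannot annihilate all the vectors $\delta_{i,e}$. Hence the $2p$th
root of the limit tends to $\|\XF\|$ as $p\to\infty$.
\end{proof}

\end{document}
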